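\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nl}{\mathrm{(NL)}}
\newcommand{\ngt}{\mathrm{(NGT)}}
\newcommand{\hC}{(\mathbf{C})}
\newcommand{\hT}{(2\mathbf{T})}
\newcommand{\hTT}{(3\mathbf{T})}
\newcommand{\hL}{(\mathbf{L})}
\newcommand{\hP}{(\mathbf{P})}

\title{\textsc{A short proof of the dynamical criterion \\ for Property $\nl$}}
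\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balasubramanya, Fournier-Facio and Genevois found four conditions on a group of homeomorphisms of a compact Hausdorff space which rule out general type actions on hyperbolic spaces. We give a one-page proof of their theorem, whose only geometric input is Gromov's classification of actions. The proof shows that one of the four conditions, weak triple transitivity, can be deleted. We also recover the applications to Thompson-like groups, without using uniform simplicity.
\end{abstract}

\tableofcontents

\section{Introduction}

An isometric action on a hyperbolic space is most informative when it has many loxodromic elements. Some groups have no such action, for instance higher rank lattices \cite{Hae} and Thompson's group $V$ \cite{Gen}. Balasubramanya, Fournier-Facio and Genevois \cite{BFG} developed a general theory of these groups, and we use their terminology.

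\begin{definition}
A group is $\ngt$ if none of its isometric actions on hyperbolic spaces is of general type, and $\nl$ if none of them has a loxodromic element. It is \emph{hereditary $\nl$} if each of its finite-index subgroups is $\nl$.
\end{definition}

\subsection{Groups of homeomorphisms}

The central result of \cite{BFG} is a dynamical criterion, and the purpose of this paper is to simplify its proof. For a family $\I$ of subsets of a space $X$, write $\I^{(n)}$ for the set of tuples $(I_1,\ldots,I_n)\in\I^n$ such that the closures $\overline{I_k}$ are pairwise disjoint and do not cover $X$.

\begin{theorem}[Section \ref{s:criterion}]\label{thm:main}
Let $G$ be a group of homeomorphisms of a compact Hausdorff space $X$, and let $\I$ be a $G$-invariant basis of non-empty, non-dense open sets. Assume the following.
\begin{itemize}[noitemsep,leftmargin=3em]
\item[$\hC$] The complement of each member of $\I$ is contained in a member of $\I$.
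\item[$\hT$] $G$ is transitive on $\I^{(2)}$.
\item[$\hL$] If $(I,J,K)\in\I^{(3)}$ and $g,h\in G$ satisfy $gI=I$ and $hJ=J$, then some element of $G$ agrees with $g$ on $I$, with $h$ on $J$, and with the identity on $K$.
\end{itemize}
Then $G$ is $\ngt$.
\end{theorem}

This is \cite[Theorem 5.1]{BFG} with one hypothesis removed, namely a weak form of triple transitivity called $\hTT$; see also Remark \ref{rem:tree}.

The idea is to ask whether the \emph{subgroups} $R(I)$, consisting of the elements supported in $I\in\I$, have bounded orbits in a given hyperbolic space. They are all conjugate, so the answer does not depend on $I$. If they do, then so does $G$, which is a product of finitely many of them. If they do not, then commutation forces them to share one finite limit set, which $G$ must preserve. Both cases rest on the fact that the graph with vertex set $\I$ and edge set $\I^{(2)}$ has diameter at most three.

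\subsection{Thompson-like groups}

In \cite{BFG}, the step from $\ngt$ to hereditary $\nl$ is made by finding a uniformly simple subgroup of finite index. We replace this by one argument with quasimorphisms, valid both on Cantor sets and on the circle (Proposition \ref{prop:nl}). Together with known facts on the structure of the groups involved, it recovers \cite[Theorem 1.6 and Corollary 1.7]{BFG}.

\begin{theorem}[Section \ref{s:nl}]\label{thm:examples}
Each group below is hereditary $\nl$:
\begin{enumerate}[noitemsep]
\item the Higman--Thompson groups $V_n(r)$, the R\"over--Nekrashevych groups with finite abelianization (such as Neretin's groups), and the twisted Brin--Thompson groups $SV_\Gamma$;
\item Thompson's group $T$, the Stein--Thompson groups $T_{2,3,n_3,\ldots,n_k}$, the golden ratio group $T_\tau$, and Lodha's piecewise projective group $S$;
\item the symmetrizations $QV_n(r)$ and $QT$.
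\end{enumerate}
Consequently, finitely generated simple $\nl$ groups contain undistorted copies of all finitely generated groups.
\end{theorem}

\subsection{Connection to earlier work}

The proof in \cite{BFG} checks the three conditions of an algebraic criterion of Genevois \cite[Theorem 1.1]{Gen}. That criterion concerns individual elements, and its proof uses estimates on projections to axes to control the product of an elliptic and a loxodromic isometry. Its third condition is the one that calls for $\hTT$. Garrido and Reid \cite[Section 3]{GR} treat piecewise full groups by the same route, and Fournier-Facio, Wu and Zaremsky \cite[Section 6]{FWZ} treat abstract twisted Brin--Thompson groups by reduction to \cite{BFG}. We know of no earlier proof that avoids Genevois's criterion. Working with subgroups, we need neither the estimates nor the third condition.

Our ingredients have clear precedents. Lemmas \ref{lem:graph} and \ref{lem:product} are counterparts of the other two conditions of Genevois, chains of commuting conjugates and bounded generation, which are verified in \cite[Lemmas 5.6 and 5.9]{BFG}. Here the second is deduced from the first. Chains of commuting subgroups appear in \cite[Section 2]{GR}. Lemma \ref{lem:commute} is folklore; compare \cite[Section 4]{HW} and \cite[Lemma 4.3]{BFG}. Fixed points at infinity were propagated along commutation relations by Karlsson and Noskov \cite{KN}, and bounded generation was used to restrict hyperbolic actions by Manning \cite{Man}.

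\paragraph{Outline of the paper.} Section \ref{s:prelim} states the background results. Section \ref{s:criterion} proves Theorem \ref{thm:main}, using only Section \ref{s:class}. The applications are in Section \ref{s:nl}.

\section{Preliminaries}\label{s:prelim}

Hyperbolic spaces are geodesic but need not be proper, and actions on them are isometric.

\subsection{Classification of hyperbolic actions}\label{s:class}

Let a group $H$ act on a hyperbolic space $Y$ with basepoint $o$. We call $H$ \emph{bounded} if the orbit $Ho$ is bounded. The \emph{limit set} $\Lambda(H)$ is the set of accumulation points of $Ho$ in $\partial Y$; it does not depend on $o$. The action is of \emph{general type} if $\Lambda(H)$ is infinite and $H$ fixes no point of $\partial Y$. We use the following part of Gromov's classification.

\begin{theorem}[{\cite{Gro}, \cite[Proposition 3.1]{CCMT}}]\label{thm:gromov}
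The set $\Lambda(H)$ is empty if and only if $H$ is bounded. If $H$ is unbounded, then the union of its finite orbits in $\partial Y$ is a subset of $\Lambda(H)$ with at most two points, and this union is empty if and only if the action is of general type.
\end{theorem}

\begin{lemma}\label{lem:commute}
Let $A,B\leq H$ be unbounded subgroups that commute with each other. Then $\Lambda(A)=\Lambda(B)$, and this set has one or two points.
\end{lemma}

\begin{proof}
For $a\in A$ and $b\in B$ we have $d(bao,ao)=d(bo,o)$. So $b$ moves all points of $Ao$ by the same distance, and hence fixes $\Lambda(A)$ pointwise. By Theorem \ref{thm:gromov}, the non-empty set $\Lambda(A)$ lies in $\Lambda(B)$ and has at most two points. Now exchange $A$ and $B$.
\end{proof}

\subsection{The Busemann quasimorphism}

This material is needed only in Section \ref{s:nl}. A \emph{homogeneous quasimorphism} is a map $\beta\colon H\to\R$ such that $\beta(g^n)=n\beta(g)$ for $n\in\Z$ and $D:=\sup_{g,h}|\beta(gh)-\beta(g)-\beta(h)|$ is finite. Such a map is invariant under conjugation, additive on commuting elements, and at most $4mD$ in absolute value on a product of $m$ commutators. If it is bounded then it is zero, and if it vanishes on a normal subgroup then it descends to the quotient \cite[Chapter 2]{Cal}.

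\begin{proposition}[{\cite[Section 4.1]{Man}}]\label{prop:busemann}
If $H$ fixes a point of $\partial Y$, then there is a homogeneous quasimorphism on $H$ which is non-zero exactly on the loxodromic elements.
\end{proposition}

\section{The dynamical criterion}\label{s:criterion}

Let $G,X,\I$ be as in Theorem \ref{thm:main}. If $X$ is finite then $G$ is finite and there is nothing to prove, so from now on $X$ is infinite. For $U\subset X$, let $G_U$ be the setwise stabilizer of $U$, and let $R(U)$ be the subgroup of elements that fix $U^c$ pointwise. Then $gR(U)g^{-1}=R(gU)$, and $R(U)$ commutes with $R(V)$ when $U\cap V=\varnothing$. We say that $I,J\in\I$ are \emph{adjacent}, and write $I\sim J$, if $(I,J)\in\I^{(2)}$.

\begin{lemma}[Connectivity]\label{lem:graph}
Every $I\in\I$ is the first entry of a triple in $\I^{(3)}$, and any $I,I'\in\I$ are joined by a chain $I\sim J\sim J'\sim I'$. Moreover, $G$ is transitive on $\I$.
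\end{lemma}

\begin{proof}
First, $X$ has no isolated point. Indeed, being compact and infinite, it has a non-isolated point $y$. If $x$ were isolated, then $\{x\}$ would belong to $\I$ and be adjacent to a small neighbourhood $J\in\I$ of $y$. By $\hT$, some element would exchange $\{x\}$ with the infinite set $J$, which is absurd.

Now let $(I_1,\ldots,I_n)\in\I^{(n)}$, and let $x$ be a point of the non-empty open set $U=X\setminus\bigcup_k\overline{I_k}$. Then $U$ contains a second point $z$. As $X$ is regular, every small enough $J\in\I$ containing $x$ satisfies $\overline J\subset U\setminus\{z\}$, so that $(I_1,\ldots,I_n,J)\in\I^{(n+1)}$. This gives the first assertion, and transitivity then follows from $\hT$.

For the chain, pick distinct points $x\notin\overline I$ and $x'\notin\overline{I'}$. Choose $J\ni x$ so small that $I\sim J$ and $x'\notin\overline J$. Then choose $J'\ni x'$ so small that it is adjacent to both $J$ and $I'$.
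\end{proof}

\begin{lemma}[Bounded generation]\label{lem:product}
There are $I_1,\ldots,I_n\in\I$ such that $G=R(I_1)\cdots R(I_n)$.
\end{lemma}

\begin{proof}
Let $I\in\I$, and choose $(I,J,K)\in\I^{(3)}$. Given $g\in G_I$, condition $\hL$ with $h=1$ provides $b\in R(J^c)$ that agrees with $g$ on $I$. Hence $g=b\cdot b^{-1}g\in R(J^c)R(I^c)$. By $\hC$, it follows that $G_I\subset R(I_1)R(I_2)$ for some $I_1,I_2\in\I$. As $I$ was arbitrary, it is enough to write $G$ as a finite product of stabilizers of members of $\I$.

By $\hT$ there is $t\in G_K$ with $tI=J$. Suppose that $uI\sim vI$, where $u,v\in G$. Applying $\hT$ to $(I,J)$ and $(I,u^{-1}vI)$ gives $s\in G_I$ with $stI=u^{-1}vI$, so $u^{-1}v\in G_I\,t\,G_I$. For any $g\in G$, Lemma \ref{lem:graph} gives a chain $I\sim uI\sim vI\sim gI$. Therefore
\[
g=u\cdot u^{-1}v\cdot v^{-1}g\in (G_I\,t\,G_I)^3\subset (G_I\,G_K\,G_I)^3. \qedhere
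\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ act on a hyperbolic space $Y$. The subgroups $R(I)$, for $I\in\I$, are conjugate, so they are all bounded or all unbounded.

If they are bounded, then so is $G$, by Lemma \ref{lem:product} and the inequality $d(o,g_1\cdots g_no)\leq\sum_k d(o,g_ko)$.

If they are unbounded, Lemma \ref{lem:commute} shows that $\Lambda(R(I))=\Lambda(R(J))$ whenever $I\sim J$, and that this set has one or two points. By Lemma \ref{lem:graph} it is the same set for all $I\in\I$. Since $g\Lambda(R(I))=\Lambda(R(gI))$, it is $G$-invariant, and so $G$ has a finite orbit in $\partial Y$.

In neither case is the action of general type.
\end{proof}

\begin{remark}\label{rem:tree}
In \cite[Example 5.2]{BFG}, the automorphism group of a regular tree, acting on the boundary, is offered as evidence that $\hTT$ cannot be dropped. However, that action does not satisfy $\hT$. The basis used there contains the boundary of every half-tree, and a half-tree is determined by its boundary. The distance between two disjoint half-trees is invariant under automorphisms and can be arbitrarily large, so there are infinitely many orbits in $\I^{(2)}$.
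\end{remark}

\section{From $\ngt$ to hereditary $\nl$}\label{s:nl}

We keep the notation of Section \ref{s:criterion}, and write $H'$ for the commutator subgroup of a group $H$. All the examples will come from the next statement.

\begin{proposition}\label{prop:nl}
In the setting of Theorem \ref{thm:main}, assume in addition:
\begin{itemize}[noitemsep,leftmargin=3em]
\item[$\hP$] For all $I\in\I$ and $b\in R(I)$, a positive power of $b$ lies in $R(J)'$ for some $J\in\I$.
\end{itemize}
Then $G$ is hereditary $\nl$.
\end{proposition}

The proof uses two familiar devices: a commutator trick from simplicity proofs (see \cite[Section 2]{GR}), and the diagonal trick for quasimorphisms \cite{BIP,Kot}.

\begin{lemma}\label{lem:normal}
If $G$ satisfies the hypotheses of Theorem \ref{thm:main}, then so does every non-trivial normal subgroup $H$ of $G$, with the same basis.
\end{lemma}

\begin{proof}
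Conditions $\hT$ and $\hL$ only ask for elements with a prescribed behaviour on a non-dense set. So it suffices to show that each $g\in G$ agrees with an element of $H$ on any given non-dense set $U$. This property of $g$ passes to products, so by Lemma \ref{lem:product} we may assume that $g\in R(I)$ with $I\in\I$. We only need $k\in H$ with $kI\cap U=\varnothing$, since then $g\cdot kg^{-1}k^{-1}\in H$ agrees with $g$ on $U$.

A non-trivial element of $H$ moves some member of $\I$ off itself. By $\hC$, every non-dense set lies in a member of $\I$. As $H$ is normal and $G$ is transitive on $\I$, every non-dense set is thus moved off itself by an element of $H$. Take $h\in H$ with $hI\cap I=\varnothing$. The disjoint open sets $I$ and $hI$ cannot both be dense in $X\setminus\overline U$, so one of $I\cup U$ and $hI\cup U$ is non-dense. Moving that union off itself produces $k$.
\end{proof}

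\begin{proof}[Proof of Proposition \ref{prop:nl}]
Let $H$ be a normal subgroup of finite index. It is non-trivial, because $G$ is transitive on the infinite set $\I$. By Lemma \ref{lem:normal}, the results of Section \ref{s:criterion} apply to $H$. In particular, $H$ is $\ngt$.

We claim that every homogeneous quasimorphism $\beta$ on $H$ is zero. By Lemma \ref{lem:product} for $H$, it suffices to show that $\beta(b)=0$ for $b\in H\cap R(I)$, with $I\in\I$. Passing to a power, we may assume that $b$ is a product of $m$ commutators in some $R(J)$. Let $n$ be a multiple of $[G:H]$. Since $H$ is transitive on $\I$, there are $h_1,\ldots,h_n\in H$ such that the sets $h_jJ$ are pairwise disjoint. Then
\[
\Delta\colon R(J)\to G,\qquad \Delta(a)=\prod_{j=1}^n h_jah_j^{-1}
\]
is a homomorphism. It takes values in $H$, because $\Delta(a)$ and $a^n$ have the same image in $G/H$. Hence $\Delta(b)$ is a product of $m$ commutators in $H$, and $n|\beta(b)|=|\beta(\Delta(b))|\leq 4mD$. Letting $n$ grow proves the claim.

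Now let a finite-index subgroup $G_1\leq G$ act on a hyperbolic space with a loxodromic element. The normal core of $G_1$ is unbounded and $\ngt$, so it has a finite orbit at infinity. Thus $G_1$ contains a finite-index normal subgroup $H$ of $G$ that fixes a point at infinity. As $H$ contains a loxodromic element, Proposition \ref{prop:busemann} contradicts the claim.
\end{proof}

\subsection{Groups acting on Cantor sets}

Let $G$ be a group of homeomorphisms of a Cantor set $X$. Call a homeomorphism between clopen subsets \emph{admissible} if it locally agrees with elements of $G$. The group is \emph{full} if it contains all admissible homeomorphisms $X\to X$. It is \emph{extremely proximal} if for all proper non-empty clopen sets $U,V$ there is $g\in G$ with $gU\subset V$. The following result contains \cite[Corollaries 5.13 and 5.14]{BFG}; for the first assertion see also \cite{GR}.

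\begin{corollary}\label{cor:cantor}
If $G$ is full and extremely proximal, then it is $\ngt$. If moreover $G/G'$ is torsion, then $G$ is hereditary $\nl$.
\end{corollary}

\begin{proof}
Every admissible map $\varphi\colon U\to V$ between proper non-empty clopen sets extends to an element of $G$. Indeed, take $k\in G$ with $kV\subset U^c$, and let $\sigma\in G$ be the involution that exchanges $U$ and $kV$ via $k\varphi$ and fixes all other points. Then $k^{-1}\sigma$ extends $\varphi$.

Let $\I$ be the orbit of one proper non-empty clopen set. Extreme proximality gives $\hC$, the extension property gives $\hT$, and fullness gives $\hL$. To see that $\I$ is a basis, let $x\in W\subsetneq U\subsetneq X$ with $W,U$ clopen. Choose $I\in\I$ containing $U$, and $k\in G$ with $k(I\setminus W)\subset U\setminus W$. The map equal to the identity on $W$ and to $k$ on $I\setminus W$ extends to some $g\in G$, and $x\in gI\subset U$. So Theorem \ref{thm:main} applies.

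Finally, let $I\in\I$ and choose $k\in G$ with $k(I^c)\subsetneq I^c$. Let $\theta\colon X\to X$ be the injection equal to the identity on $I$ and to $k$ on $I^c$. Its image lies in some $J\in\I$. Sending $g$ to $\theta g\theta^{-1}$, extended by the identity, defines a homomorphism $G\to R(J)$ that fixes $R(I)$ pointwise. Hence $R(I)\cap G'\subset R(J)'$, and $\hP$ holds if $G/G'$ is torsion.
\end{proof}

\begin{example}[Relatives of $V$]
The groups in Theorem \ref{thm:examples}(1) are defined by local rules that allow all prefix replacements, and so they are full and extremely proximal. The abelianization of $V_n(r)$ has order at most two \cite{Hig}. Neretin's groups are simple \cite{Kap}, and so is $SV_\Gamma$ for any countable faithful $\Gamma$-set $S$ \cite[Theorem 3.4]{BZ}. Thus Corollary \ref{cor:cantor} proves item (1).

If $\Gamma$ is finitely generated and acts on $S=\Gamma$ by translation, then $SV_\Gamma$ is finitely generated and contains an undistorted copy of $\Gamma$ \cite[Theorems A and B]{BZ}. This gives the last assertion of Theorem \ref{thm:examples}.
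\end{example}

\subsection{Groups acting on the circle}

Let $G$ be a group of orientation-preserving homeomorphisms of the circle, preserving a dense set $\cO$. Let $\I$ be the basis of open arcs with distinct endpoints in $\cO$, and let $G(x)$ be the subgroup of elements that are the identity near a point $x$. The next result contains \cite[Corollary 5.29]{BFG}, which assumes transitivity on $8$-tuples.

\begin{corollary}\label{cor:circle}
Suppose that $G$ is transitive on positively oriented quadruples in $\cO$, that $\hL$ holds, and that some $G(x)$ has torsion abelianization. Then $G$ is hereditary $\nl$.
\end{corollary}

\begin{proof}
Condition $\hC$ is clear, and $\hT$ is the transitivity on quadruples. By conjugation, it suffices to check $\hP$ for one $I$, which we choose with $x\notin\overline I$. Then $R(I)\leq G(x)$. Since $G(x)$ is the directed union of the $R(J)$ with $x\notin\overline J$, its commutator subgroup is the union of the corresponding $R(J)'$. So $\hP$ holds, and Proposition \ref{prop:nl} applies.
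\end{proof}

\begin{example}[Piecewise linear groups]\label{ex:pl}
Let $P\leq\R_{>0}$ be a non-trivial subgroup and $A\subset\R$ the ring it generates. Let $G$ be the group of piecewise linear homeomorphisms of $\R/\Z$ preserving $\cO=A/\Z$, with slopes in $P$ and breakpoints in $\cO$. Condition $\hL$ is immediate. By \cite[Theorem A4.1]{BS}, two arcs with endpoints in $\cO$ are related by a piecewise linear map of this kind exactly when their lengths agree modulo the ideal of $A$ generated by $\{p-1:p\in P\}$.

The groups $T$, $T_{2,3,n_3,\ldots,n_k}$ and $T_\tau$ correspond to $P=\langle2\rangle$, $\langle2,3,n_3,\ldots,n_k\rangle$ and $\langle\tau\rangle$, where $\tau=(\sqrt5-1)/2$. As $2-1$ and $\tau-1=-\tau^2$ are units, these groups are transitive on positively oriented quadruples. The group $G(0)$ is perfect in the first two cases (see \cite{BS} and \cite[Lemma 7.2]{GL}), and has a simple subgroup of index two in the third \cite{BNR}. So Corollary \ref{cor:circle} applies.
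\end{example}

\begin{example}[Lodha's group $S$]
This group preserves $\cO=\mathbb{Q}\cup\{\infty\}$ and contains the projective model of $T$, which gives transitivity on quadruples. The standard forms of \cite{Lod} identify $S(\infty)$ with the commutator subgroup of the Lodha--Moore group, as noted in \cite[Example 5.35]{BFG}, and that subgroup is simple \cite{BLR}.

To check $\hL$ we use the following facts from \cite[Sections 3.1 and 3.2]{Lod}. Each non-empty binary word $\sigma$ codes a Farey arc, which supports a homeomorphism $y_\sigma$. If the arcs of $\sigma$ and $\rho$ have disjoint interiors, then $y_\sigma y_\rho^{-1}\in S$. Every $g\in S$ can be written as $y_{\sigma_1}^{\pm1}\cdots y_{\sigma_n}^{\pm1}f$ with $f\in T$ and all $\sigma_i$ as long as we wish.

Let $(I,J,K)\in\I^{(3)}$ and $gI=I$. Take the $\sigma_i$ so long that each of their arcs lies in $\overline I$ or in $I^c$; then $fI=I$. Choose $\rho$ whose arc misses $I\cup J\cup K$. Replace $y_{\sigma_i}$ by $y_{\sigma_i}y_\rho^{-1}$ if its arc lies in $\overline I$, and delete it otherwise. Replace $f$ by the element of $T$ equal to $f$ on $I$ and to the identity elsewhere. The result lies in $S$, agrees with $g$ on $I$, and is the identity on $J\cup K$. Multiplying by the analogous element for $h$ gives $\hL$. This completes the proof of Theorem \ref{thm:examples}(2).
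\end{example}

\begin{remark}[Other slopes]
If $X$ has no isolated points, then in Theorem \ref{thm:main} one may replace $\hT$ by the assumption that $G$ has one orbit in $\I$ and finitely many orbits in $\I^{(2)}$. Indeed, the proof of Lemma \ref{lem:product} then gives $G=(G_IFG_I)^3$ for a finite set $F$, so $G$ is still bounded when the $R(I)$ are. This applies to the group $T_n$ given by $P=\langle n\rangle$ in Example \ref{ex:pl}, if we take for $\I$ the arcs with endpoints in $\cO$ and length in $(n-1)\Z[1/n]$. So $T_n$ is $\ngt$ for every $n\geq2$, a case left aside in \cite[Remark 5.33]{BFG}.
\end{remark}

\subsection{Symmetrizations}

The groups $QV_n(r)$ and $QT$ map onto $V_n(r)$ and $T$, with kernel a group of finitely supported permutations \cite{Leh}. So Theorem \ref{thm:examples}(3) follows from the next statement, which is a case of the stability under extensions established in \cite{BFG}. The arguments above prove it directly.

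\begin{corollary}
Let $N$ be a torsion normal subgroup of a group $E$. If $E/N$ satisfies the hypotheses of Proposition \ref{prop:nl}, then $E$ is hereditary $\nl$.
\end{corollary}

\begin{proof}
Let $E_0$ be a finite-index normal subgroup of $E$, and put $N_0=N\cap E_0$ and $H=E_0/N_0$. As in the proof of Proposition \ref{prop:nl}, it suffices to show that $E_0$ is $\ngt$ and has no non-zero homogeneous quasimorphism. A homogeneous quasimorphism vanishes on $N_0$, so it descends to $H$, where it is zero by the claim in that proof.

Suppose that $E_0$ has an action of general type. Its torsion subgroup $N_0$ has no loxodromic element, so it has at most one limit point \cite[Proposition 3.1]{CCMT}. Such a point would be fixed by $E_0$, so $N_0$ is bounded. Lemma \ref{lem:commute} then holds for subgroups that commute modulo $N_0$: since $a^{-1}ba\in bN_0$, the distance $d(bao,ao)$ is bounded independently of $a$. The proof of Theorem \ref{thm:main} now applies to the preimages in $E_0$ of the subgroups $H\cap R(I)$, and gives a contradiction.
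\end{proof}

\end{document}
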